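\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\len}{\operatorname{len}}
\newcommand{\eps}{\varepsilon}

\title{Strategyproof and Envy-Free Cake Cutting Algorithms\\
for Piecewise Constant Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Aziz and Ye gave deterministic cake cutting algorithms that are envy-free and immune to coalitional manipulation when valuations are piecewise uniform. For piecewise constant valuations, a single agent can manipulate them. We show that if cake may be discarded, envy-freeness and weak group-strategyproofness can be achieved for all piecewise constant valuations and any number $n$ of agents, with a positive value for everyone. Our algorithm \emph{TAA (Trimming Auction Algorithm)} is deterministic and gives each agent a single interval. An agent whose density has $b$ breakpoints receives at least $1/(2(n-1)+4b)$ of her value for the cake. We prove that this is optimal, up to an absolute constant, among all deterministic strategyproof algorithms with connected pieces. A second algorithm, \emph{DDA (Dyadic Deferred Acceptance)}, has the same incentive and value guarantees, runs in polynomial time, and is envy-free up to a factor of two. With disconnected pieces, TAA can be tuned so that its approximation of proportionality starts arbitrarily close to one and decays arbitrarily slowly as valuations become finer.
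\end{abstract}

\section{Introduction}

Cake cutting models the division of a heterogeneous resource, such as land or machine time, among $n$ agents who value its parts differently. An allocation is \emph{envy-free} if nobody prefers another agent's piece, and \emph{proportional} if everybody gets at least $1/n$ of her value for the whole. Valuations are private, so one also wants the algorithm to be \emph{strategyproof}: reporting the truth should be a dominant strategy.

Chen, Lai, Parkes and Procaccia~\cite{CLPP} achieved all three properties for piecewise uniform valuations, and asked about piecewise constant valuations. Aziz and Ye~\cite{AY} introduced two envy-free algorithms for this larger domain, CCEA and MEA. Their Theorem~3 states that both are group-strategyproof on piecewise uniform valuations. Neither is strategyproof on piecewise constant valuations, and the strategyproof algorithm that they give for that domain is randomized.

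Later work on deterministic algorithms for the full domain has been negative. Bu, Song and Tao~\cite{BST} showed that strategyproofness is incompatible with proportionality for two agents, even if cake may be discarded. An envy-free allocation that hands out all valued cake is proportional. So, already for two agents, a strategyproof and envy-free algorithm must sometimes discard cake that the agents want. Discarding everything is of course strategyproof and envy-free. This leads to the question studied here: \emph{how much value can a deterministic, strategyproof and envy-free algorithm guarantee to every agent?} We know of no earlier such algorithm that always gives each agent a positive value.

Our algorithms use discarded cake in place of money. In TAA, a piece wanted by too many agents is trimmed. It is offered in two versions, trimmed from opposite ends, and when these have shrunk to its two halves, the halves become separate items. No agent's best offer jumps in value at that moment. This allows the theory of minimum price equilibria~\cite{DG} to be carried over to a market in which the number of items depends on the prices. DDA is a discrete counterpart based on deferred acceptance.

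The \emph{share} of an agent is her value for her piece divided by her value for the cake. Let $b_i$ be the number of breakpoints of agent $i$'s density, and let $\delta_i$ be the length of its shortest constant segment. Throughout, $n\ge2$. We prove the following.

\begin{theorem}\label{th:main}
For piecewise constant valuations, there is a deterministic algorithm (TAA) that is weakly group-strategyproof and envy-free, gives every agent a single interval, and gives every agent $i$ a share of at least
\[
\frac{1}{2(n-1)+4b_i}.
\]
\end{theorem}

\begin{theorem}\label{th:dda}
For piecewise constant valuations, there is a deterministic polynomial-time algorithm (DDA) that is weakly group-strategyproof and envy-free up to a factor of two, and gives every agent $i$ a single interval with share at least $1/(2(n-1)+4b_i)$.
\end{theorem}

\begin{theorem}\label{th:slow}
Fix $n$ and $\eta\in(0,1)$, and let $\alpha:(0,1]\to[0,1-\eta]$ be any function with $\alpha(\delta)\to0$ as $\delta\to0$. For piecewise constant valuations, there is a version of TAA with disconnected pieces that is deterministic, weakly group-strategyproof and envy-free, and gives every agent $i$ a share of at least $\alpha(\delta_i)/n$.
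\end{theorem}

The algorithms need no advance bound on $b_i$ or $\delta_i$, and an agent's guarantee does not depend on what the others report. In Theorem~\ref{th:main}, for instance, any agent with at most $n$ breakpoints receives at least a sixth of her proportional share. The next result shows that the dependence on $b_i$ cannot be avoided, even if envy is allowed.

\begin{theorem}\label{th:imp}
Let $r\ge1$ and $b\ge4$. Consider a deterministic strategyproof algorithm for piecewise constant valuations with at most $b$ breakpoints, which may discard cake and gives each agent at most $r$ intervals. On some profile, some agent has share at most
\[
\min\Big\{\frac1n,\ \frac{6r}{b-3}\Big\}.
\]
\end{theorem}

By Theorems~\ref{th:main} and~\ref{th:imp}, the best share that a deterministic strategyproof algorithm can guarantee with connected pieces is $\Theta(1/(n+b))$. Requiring envy-freeness and weak group-strategyproofness as well costs at most a constant factor. Table~\ref{tab:summary} compares the algorithms.

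\begin{table}[t]
\centering\small
\begin{tabular}{llccccl}
\toprule
Algorithm & Valuations & W-GSP & EF & CONN & POLYT & Share\\
\midrule
CCEA, MEA \cite{AY} & pw uniform & $+$ & $+$ & $-$ & $+$ & $1/n$\\
CCEA, MEA \cite{AY} & pw constant & $-$ & $+$ & $-$ & $+$ & $1/n$\\
\midrule
TAA (Theorem~\ref{th:main}) & pw constant & $+$ & $+$ & $+$ & ? & $1/(2(n-1)+4b_i)$\\
DDA (Theorem~\ref{th:dda}) & pw constant & $+$ & factor 2 & $+$ & $+$ & $1/(2(n-1)+4b_i)$\\
TAA (Theorem~\ref{th:slow}) & pw constant & $+$ & $+$ & $-$ & ? & $\alpha(\delta_i)/n$\\
\bottomrule
\end{tabular}
\caption{Deterministic algorithms for pw (piecewise) uniform and constant valuations. W-GSP: weakly group-strategyproof. EF: envy-free. CONN: connected pieces. POLYT: polynomial time. A question mark means that we claim no bound.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

\subsection{Cake cutting setting}

The cake is $\Omega=[0,1)$ and the agents are $N=\{1,\dots,n\}$. Intervals of cake are closed on the left and open on the right. A \emph{piece} is a finite union of intervals, and $\len(X)$ denotes its length. An \emph{allocation} consists of pairwise disjoint pieces $X_1,\dots,X_n$.

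\subsection{Preference functions}

Agent $i$ has a density $v_i:\Omega\to[0,\infty)$ and values a piece $X$ at $V_i(X)=\int_Xv_i$. We assume $V_i(\Omega)>0$. Densities are \emph{piecewise constant}: the cake is divided into finitely many maximal intervals, called \emph{segments}, on which $v_i$ is constant. The endpoints of segments other than $0$ and $1$ are the \emph{breakpoints}. A density is \emph{piecewise uniform} if it takes only one nonzero value. A profile $v=(v_1,\dots,v_n)$ is \emph{positive} if every density is positive everywhere. Statements about computation refer to rational inputs.

\subsection{Properties of allocations and algorithms}

An allocation is \emph{envy-free} if $V_i(X_j)\le V_i(X_i)$ for all $i,j$. It is \emph{envy-free up to a factor of two} if $V_i(X_j)\le2V_i(X_i)$ for all $i,j$. The share of agent $i$ is $V_i(X_i)/V_i(\Omega)$.

As in~\cite{AY}, a deterministic algorithm is a map from profiles to allocations. It is \emph{weakly group-strategyproof} if no nonempty coalition can change its reports so that every member gets a strictly larger true value. Restricting this condition to single agents gives \emph{strategyproofness}.

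\subsection{The free disposal assumption}

Any part of the cake may be left unallocated, as in~\cite{BST,SHA}. This is more permissive than the assumption in~\cite{AY}, where only unwanted cake is discarded. As explained in the introduction, Theorem~\ref{th:main} would be false under the narrower assumption.

\subsection{Splitting trees}

A \emph{splitting tree} is an infinite binary tree whose nodes are pieces of positive length, such that:
\begin{itemize}
\item the root is $\Omega$;
\item every node $Q$ is the disjoint union of its two children $Q_0$ and $Q_1$;
\item the largest length of a node of depth $d$ tends to zero as $d\to\infty$.
\end{itemize}
We write $d(Q)$ for the depth of $Q$, with $d(\Omega)=0$. Any two nodes are nested or disjoint. The main example is the \emph{dyadic tree}, in which $Q_0$ and $Q_1$ are the left and right halves of the interval $Q$.

The \emph{tree maximin value} of a density $v_i$ is
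\[
\mu(v_i)=\sup\Big\{\min_{1\le j\le n}V_i(P_j)\ :\ P_1,\dots,P_n\text{ are pairwise disjoint nodes}\Big\}.
\]
It is positive. Indeed, at a large enough depth every node is worth at most $V_i(\Omega)/n$, so at least $n$ nodes of that depth have positive value. Both of our algorithms give agent $i$ a value of at least $\mu(v_i)$. The following lemma turns this into a share.

\begin{lemma}\label{lem:dyadic}
For the dyadic tree, $\mu(v_i)\ge V_i(\Omega)/(2(n-1)+4b_i)$.
\end{lemma}

All proofs not given in the text are in the appendix.

\section{A detour to unit-demand markets}

In a unit-demand market, each agent buys at most one of finitely many items, and her utility for an item falls continuously and strictly with its price. Demange and Gale~\cite{DG} showed that there is a least equilibrium price vector, and that no coalition of buyers can all gain by manipulating it. These prices can be characterized by counting conditions on demand~\cite{MT,MS}. In particular, any $m\ge1$ items with positive prices are demanded by at least $m+1$ agents.

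A fixed partition of the cake into items does not serve our purpose, because all agents may care about only one of the items. We need items that split, and so we prove the required market results directly. The arguments follow the classical ones, and the price perturbation in Lemma~\ref{lem:count} is in the style of~\cite{ADG}. Besides the theorems of Hall and Ramsey, we use three standard facts.

\begin{fact}[Gale~\cite{Gale}]\label{fact:gale}
Let $\Delta=\{z\in\mathbb R_{\ge0}^n:\sum_jz_j=1\}$, and let $C_{ij}\subseteq\Delta$ be closed for $1\le i,j\le n$. Suppose that for every $i$ and every $z\in\Delta$ there is a $j$ with $z_j>0$ and $z\in C_{ij}$. Then $\bigcap_iC_{i\sigma(i)}\ne\emptyset$ for some permutation $\sigma$.
\end{fact}

\begin{fact}[Duality for the assignment problem]\label{fact:dual}
Suppose a bipartite graph with real edge weights $w_{ij}$ has a perfect matching. Then there are real numbers $a_i,\beta_j$ such that $w_{ij}+\beta_j\le a_i$ on every edge, with equality on the edges of some perfect matching.
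\end{fact}

\begin{fact}[see~\cite{BPR}]\label{fact:semi}
A set defined by a first-order formula in real polynomial inequalities is semialgebraic, and quantifiers can be eliminated effectively. A semialgebraic subset of $\mathbb R$ is a finite union of points and intervals. A bounded semialgebraic function on $(0,1]$ has a limit at $0$.
\end{fact}

\section{TAA --- Trimming Auction Algorithm}

Fix a splitting tree. For a point $x\in\Omega$ and a price $\pi\ge0$, define the \emph{offer} $S(x,\pi)$ as follows. Write $\pi=d+t$ with $d$ an integer and $0\le t<1$, and let $Q$ be the node of depth $d$ containing $x$. Then
\[
S(x,\pi)=
\begin{cases}
Q_0\cup(\text{the leftmost $1-t$ fraction of }Q_1)&\text{if }x\in Q_0,\\
Q_1\cup(\text{the rightmost $1-t$ fraction of }Q_0)&\text{if }x\in Q_1,
\end{cases}
\]
where fractions are measured by length. As $t\to1$, the offer shrinks to the child containing $x$, which is $S(x,d+1)$. The definition gives the following properties.
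\begin{itemize}
\item For an integer $d$, the offer $S(x,d)$ is the node of depth $d$ containing $x$. For $\pi\le d$, the offer $S(x,\pi)$ depends on $x$ only through this node.
\item Offers shrink as $\pi$ grows, and their lengths tend to zero uniformly in $x$.
\item The value $V_i(S(x,\pi))$ is continuous and piecewise linear in $\pi$. It is strictly decreasing if $v_i$ is positive.
\item In the dyadic tree, every offer is an interval.
\end{itemize}

A function $p:\Omega\to[0,\infty)$ is a \emph{price system} if the cake can be partitioned into finitely many nodes, called \emph{cells}, such that on each cell $Q$ the function $p$ is a constant in $[d(Q),d(Q)+1)$. The cell of $x$ is then the node of depth $\lfloor p(x)\rfloor$ containing $x$, and it contains $S(x,p(x))$. There are finitely many offers at $p$, so we may put
\[
u_i(p)=\max_{x\in\Omega}V_i\big(S(x,p(x))\big).
\]
Agent $i$ \emph{demands} the points that attain this maximum. The price system $p$ is an \emph{equilibrium} if there are points $x_1,\dots,x_n$ in distinct cells such that each $i$ demands $x_i$. We call these points an \emph{assignment} for $p$. The pieces $S(x_i,p(x_i))$ then form an envy-free allocation. An equilibrium $p$ is \emph{minimal} if no other equilibrium $q$ satisfies $q\le p$.

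\begin{lemma}\label{lem:exist}
Every positive profile has a minimal equilibrium.
\end{lemma}

Call a node $Q$ \emph{raised} if $p>d(Q)$ throughout $Q$. A node either lies inside a cell, in which case $p$ is constant on it, or is a union of deeper cells, in which case it is raised. So $Q$ is raised as soon as $p(x)>d(Q)$ for one point $x\in Q$. If $Q$ is not raised, then $Q\subseteq S(x,p(x))$ for every $x\in Q$. Hence
\begin{equation}\label{eq:raised}
V_i(Q)>u_i(p)\quad\Longrightarrow\quad Q\text{ is raised}.
\end{equation}
Both the value guarantee and the incentive guarantee come from the next lemma.

\begin{lemma}\label{lem:count}
Let $p$ be a minimal equilibrium of a positive profile, and let $P_1,\dots,P_m$ be $m\ge1$ pairwise disjoint raised nodes. Then at least $m+1$ agents demand a point of $P_1\cup\dots\cup P_m$.
\end{lemma}

There are only $n$ agents, so there cannot be $n$ pairwise disjoint raised nodes. By~\eqref{eq:raised}, a minimal equilibrium therefore satisfies
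\begin{equation}\label{eq:mms}
u_i(p)\ge\mu(v_i)\qquad\text{for all }i\in N.
\end{equation}

\begin{lemma}\label{lem:block}
Let $v$ and $v'$ be positive profiles that agree outside a set $C\subseteq N$. Let $p$ be a minimal equilibrium of $v$, and let $q$ be an equilibrium of $v'$ with assignment $y_1,\dots,y_n$. Suppose that, with values computed from $v$,
\[
V_i\big(S(y_i,q(y_i))\big)>u_i(p)\qquad\text{for all }i\in C.
\]
Then $C=\emptyset$ and $q\ge p$.
\end{lemma}

Taking $C=\emptyset$ shows that a minimal equilibrium lies below every equilibrium. It is thus unique, and we call it the \emph{least} equilibrium.

If densities can vanish, trimming need not lower an agent's value, and ties must be broken consistently. TAA does this by adding a vanishing constant to every density.

\begin{algorithm}[h]
\caption{TAA (Trimming Auction Algorithm), for a fixed splitting tree}
\begin{algorithmic}[1]
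\REQUIRE Piecewise constant densities $v_1,\dots,v_n$.
\ENSURE An envy-free allocation.
\STATE For $\eps\in(0,1]$, let $p^\eps$ be the least equilibrium of $(v_1+\eps,\dots,v_n+\eps)$.
\STATE Choose, by any fixed rule, points $x_1,\dots,x_n$ that form an assignment for $p^\eps$ for all sufficiently small $\eps$.
\STATE $p^*\leftarrow\lim_{\eps\to0}p^\eps$.
\RETURN $X_i=S(x_i,p^*(x_i))$ for all $i\in N$.
\end{algorithmic}
\end{algorithm}

\begin{example}[Illustration of TAA]
Take the dyadic tree and two agents. On the left and right halves of the cake, agent 1 has densities $4$ and $1$, and agent 2 has densities $3$ and $2$. An equilibrium needs two cells, so all prices are at least $1$. At price $1$, both agents demand only the left half. Its price must rise until its offers have length $1/3$, which happens at price $5/3$. Agent 2 is then willing to take the right half. With the perturbation, this length is $(2+\eps)/(6+2\eps)$, which tends to $1/3$. So TAA gives $[1/2,1)$ to agent 2, and either $[0,1/3)$ or $[1/6,1/2)$ to agent 1.
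\end{example}

\begin{proposition}\label{prop:defined}
TAA is well defined for every splitting tree. For the dyadic tree, its output can be computed in finitely many steps.
\end{proposition}

\begin{proposition}\label{prop:taa}
For every splitting tree, TAA is weakly group-strategyproof and returns an envy-free allocation with $V_i(X_i)\ge\mu(v_i)$ for all $i$.
\end{proposition}

Theorem~\ref{th:main} follows from these two propositions and Lemma~\ref{lem:dyadic}, since offers in the dyadic tree are intervals.

\section{Impossibility Results}

Menon and Larson~\cite{ML} showed that no strategyproof algorithm with connected pieces guarantees a constant share. Their model requires all valued cake to be allocated, so that one agent's interval constrains her neighbour's. With free disposal this link disappears, and Theorem~\ref{th:imp} needs a different argument.

Suppose one agent's value is concentrated on many short intervals. If the second agent has a good share guarantee, then some report wins her several entire gaps between those intervals. The same holds with the roles exchanged. By Ramsey's theorem, we can place the two agents' intervals so that the most valuable intervals of each lie in gaps that she can win, and so that they alternate. Strategyproofness then forces the two allocated pieces to alternate as well, which takes more than $r$ intervals.

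The theorem also constrains algorithms with disconnected pieces. For fixed $n$, a share that is independent of $b$ requires giving some agent a number of intervals that is at least linear in $b$.

\section{DDA --- Dyadic Deferred Acceptance}

We have no polynomial bound on the running time of TAA. Replacing continuous trimming by a priority order gives a fast algorithm, at the cost of some envy. It is an instance of deferred acceptance~\cite{GS}, and its incentive proof adapts the blocking argument for stable marriage~\cite{DF,GSo}.

Each agent ranks the nodes of the dyadic tree that have positive value to her, in decreasing order of value. Ties are broken by depth and then from left to right. This ranking is an infinite list in which every entry has finitely many predecessors.

A \emph{claim} is a pair $(i,Q)$ of an agent and a node. The claim $(j,Q')$ \emph{beats} $(i,Q)$ if $Q'\subsetneq Q$, or if $Q'=Q$ and $j<i$. This is a strict partial order, and two distinct claims are incomparable exactly when their nodes are disjoint.

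\begin{algorithm}[h]
\caption{DDA (Dyadic Deferred Acceptance)}
\begin{algorithmic}[1]
\REQUIRE Piecewise constant densities $v_1,\dots,v_n$.
\ENSURE An allocation of dyadic intervals.
\STATE $\mathcal P\leftarrow\emptyset$. A claim in $\mathcal P$ is \emph{live} if no claim in $\mathcal P$ beats it.
\WHILE{some agent has no live claim}
\STATE Let $i$ be the first such agent, and let $Q$ be her highest ranked node with $(i,Q)\notin\mathcal P$.
\STATE Add $(i,Q)$ to $\mathcal P$.
\ENDWHILE
\RETURN for each agent, the node of her live claim.
\end{algorithmic}
\end{algorithm}

Claims are never removed, so a beaten claim stays beaten. An agent adds a claim only when all her earlier ones are beaten. Hence only her most recent claim can be live.

\begin{proposition}\label{prop:dda-fair}
DDA terminates in polynomial time. It returns an allocation that is envy-free up to a factor of two and satisfies $V_i(X_i)\ge\mu(v_i)$ for all $i$.
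\end{proposition}

\begin{proposition}\label{prop:dda-sp}
DDA is weakly group-strategyproof.
\end{proposition}

Together with Lemma~\ref{lem:dyadic}, these propositions prove Theorem~\ref{th:dda}.

\section{Extensions}\label{sec:ext}

Proposition~\ref{prop:taa} holds for every splitting tree. If pieces need not be connected, we can use a tree whose nodes are finely interleaved, so that most valuations are split almost evenly.

Let $n$, $\eta$ and $\alpha$ be as in Theorem~\ref{th:slow}. Choose $1\ge\tau_1>\tau_2>\cdots$ tending to zero such that
\[
\alpha(\delta)\le(1-\eta)\,n^{-j}\qquad\text{whenever }\delta<\tau_j.
\]
The only piece of stage $0$ is $\Omega$. For $j\ge1$, take a grid that divides $\Omega$ into equal intervals of length
\[
\gamma_j\le\tfrac12\,\eta\,\tau_j\,n^{-(j-1)}.
\]
Divide each piece $P$ of stage $j-1$ into $n$ pieces of stage $j$, each containing exactly $1/n$ of the length of $P\cap G$ for every grid interval $G$. Separating these $n$ pieces one at a time makes the tree binary. Pieces of stage $j$ have length $n^{-j}$ and depth at most $j(n-1)$, so this is a splitting tree.

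\begin{proposition}\label{prop:fine}
For this tree, $\mu(v_i)\ge\alpha(\delta_i)V_i(\Omega)/n$ for every piecewise constant density $v_i$.
\end{proposition}

Propositions~\ref{prop:defined}, \ref{prop:taa} and~\ref{prop:fine} prove Theorem~\ref{th:slow}.

\section{Related work and discussion}

The closest positive results are those of Chen et al.~\cite{CLPP} and Aziz and Ye~\cite{AY}. On piecewise uniform valuations, the algorithms of~\cite{AY} have properties that we do not obtain: proportionality, Pareto optimality, robust envy-freeness, and the strong form of group-strategyproofness. On piecewise constant valuations, proportionality is out of reach already for two agents. Bu, Song and Tao~\cite{BST} rule out even a $0.974031$ fraction of it. They also give a strategyproof and envy-free algorithm for monotone piecewise constant densities. Our algorithms place no restriction on the shape of a density.

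For connected pieces, impossibility results are due to Menon and Larson~\cite{ML}, Bei et al.~\cite{BCHTW}, and Bhattacharya and Khare~\cite{BK}. These results do not permit valued cake to be discarded. Theorems~\ref{th:main} and~\ref{th:imp} determine, up to a constant factor, the share that becomes possible when it is permitted. Br\^anzei and Miltersen~\cite{BM} prove a dictatorship theorem for query protocols, whereas our agents report their valuations in full.

Trimming pieces to remove envy is a classical technique~\cite{BT}. Segal-Halevi, Hassidim and Aumann~\cite{SHA} and Aziz and Mackenzie~\cite{AM} use it to find envy-free partial allocations with connected pieces, without incentive guarantees. Discarding resources as a substitute for payments is the basis of the mechanism of Cole, Gkatzelis and Goel~\cite{CGG}. Their mechanism withholds a fraction of each homogeneous good. That step is not directly available here, since the algorithm must choose which part to withhold and an agent can misreport where her value lies. What we add to the minimum price rule of~\cite{DG} is the continuous passage from trimming an item to splitting it, and the value guarantee~\eqref{eq:mms} that results.

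\section{Conclusion}

With free disposal, envy-freeness and weak group-strategyproofness extend from piecewise uniform to all piecewise constant valuations. For connected pieces, they can be achieved together with the optimal order of share, $1/(n+b)$. Two questions are not settled here. The first is whether a deterministic strategyproof algorithm with unrestricted pieces can guarantee a share that depends only on $n$, as asked in~\cite{BST}. Theorem~\ref{th:slow} allows arbitrarily slow decay but does not reach a constant, and Theorem~\ref{th:imp} shows only that such an algorithm would need many cuts. The second is whether the guarantees of Theorem~\ref{th:main}, including exact envy-freeness, can be achieved in polynomial time.

\begin{thebibliography}{99}\small
\bibitem{ADG} A.~Alkan, G.~Demange and D.~Gale. Fair allocation of indivisible goods and criteria of justice. \emph{Econometrica} 59, 1991.
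\bibitem{AM} H.~Aziz and S.~Mackenzie. A discrete and bounded envy-free cake cutting protocol for any number of agents. \emph{FOCS}, 2016. arXiv:1604.03655.
\bibitem{AY} H.~Aziz and C.~Ye. Cake cutting algorithms for piecewise constant and piecewise uniform valuations. \emph{WINE}, 2014. arXiv:1307.2908.
\bibitem{BPR} S.~Basu, R.~Pollack and M.-F.~Roy. \emph{Algorithms in Real Algebraic Geometry}. Springer, 2nd edition, 2006.
\bibitem{BCHTW} X.~Bei, N.~Chen, G.~Huzhang, B.~Tao and J.~Wu. Cake cutting: envy and truth. \emph{IJCAI}, 2017.
\bibitem{BK} M.~Bhattacharya and O.~Khare. Envy-free, efficient and strategy-proof division of a heterogeneous good between two agents. arXiv:2606.06059, 2026.
\bibitem{BT} S.~J.~Brams and A.~D.~Taylor. An envy-free cake division protocol. \emph{American Mathematical Monthly} 102, 1995.
\bibitem{BM} S.~Br\^anzei and P.~B.~Miltersen. A dictatorship theorem for cake cutting. \emph{IJCAI}, 2015.
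\bibitem{BST} X.~Bu, J.~Song and B.~Tao. On existence of truthful fair cake cutting mechanisms. \emph{Artificial Intelligence} 319, 2023. arXiv:2104.07387.
\bibitem{CLPP} Y.~Chen, J.~K.~Lai, D.~C.~Parkes and A.~D.~Procaccia. Truth, justice, and cake cutting. \emph{Games and Economic Behavior} 77, 2013.
\bibitem{CGG} R.~Cole, V.~Gkatzelis and G.~Goel. Mechanism design for fair division. \emph{EC}, 2013. arXiv:1212.1522.
\bibitem{DG} G.~Demange and D.~Gale. The strategy structure of two-sided matching markets. \emph{Econometrica} 53, 1985.
\bibitem{DF} L.~E.~Dubins and D.~A.~Freedman. Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 1981.
\bibitem{Gale} D.~Gale. Equilibrium in a discrete exchange economy with money. \emph{International Journal of Game Theory} 13, 1984.
\bibitem{GS} D.~Gale and L.~S.~Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 1962.
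\bibitem{GSo} D.~Gale and M.~Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11, 1985.
\bibitem{ML} V.~Menon and K.~Larson. Deterministic, strategyproof, and fair cake cutting. \emph{IJCAI}, 2017. arXiv:1705.06306.
\bibitem{MT} D.~Mishra and D.~Talman. Characterization of the Walrasian equilibria of the assignment model. \emph{Journal of Mathematical Economics} 46, 2010.
\bibitem{MS} S.~Morimoto and S.~Serizawa. Strategy-proofness and efficiency with non-quasi-linear preferences: a characterization of minimum price Walrasian rule. \emph{Theoretical Economics} 10, 2015.
\bibitem{SHA} E.~Segal-Halevi, A.~Hassidim and Y.~Aumann. Waste makes haste: bounded time protocols for envy-free cake cutting with free disposal. arXiv:1511.02599, 2015.
\end{thebibliography}

\appendix

\section*{Proof of Theorem~\ref{th:imp}}

\begin{proof}
If all densities are constant, some agent has share at most $1/n$. It remains to find a profile with a share of at most $6r/(b-3)$.

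Put $m=\lfloor b/2\rfloor\ge2$, so that $3r/(m-1)\le6r/(b-3)$. Let agents $3,\dots,n$ report constant densities throughout. Suppose for a contradiction that agents 1 and 2 always have shares greater than $3r/(m-1)$.

Fix a large finite family of short intervals with disjoint closures inside $(0,1)$, and call them \emph{sites}. For a set $A$ of $m$ sites, numbered from left to right, \emph{gap $t$} of $A$ is the interval between its sites $t$ and $t+1$. Define three densities, each constant on the listed intervals and zero elsewhere:
\begin{itemize}
\item $f_A$ gives value $2^{m-t}$ to site $t$, for $1\le t\le m$;
\item $g_A$ gives value $2^{t-1}$ to site $t$, for $1\le t\le m$;
\item $h_A$ gives value $1$ to each of the $m-1$ gaps.
\end{itemize}
Each has at most $2m\le b$ breakpoints.

\emph{Winning entire gaps.}
At the reports $(h_A,g_A)$, agent 1 gets value greater than $3r$. Her piece has at most $2r$ endpoints, so at most $2r$ gaps are partly but not entirely inside it. It therefore contains at least $r+1$ entire gaps. Let $J(A)\subseteq\{1,\dots,m-1\}$ be the indices of $r+1$ of them. In the same way, let $J'(A)$ index $r+1$ gaps contained in agent 2's piece at the reports $(f_A,h_A)$.

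Colour each $m$-set $A$ by the pair $(J(A),J'(A))$. The number of colours depends only on $m$ and $r$. If there are enough sites, Ramsey's theorem gives a set $H$ of $2m$ sites all of whose $m$-subsets have the same colour $(J,J')$.

\emph{Interleaving.}
Cutting a sequence of $m$ sites at the gaps indexed by $J'$ produces $r+2$ nonempty blocks of prescribed sizes, and so does cutting at the gaps indexed by $J$. Partition $H$ into consecutive blocks, in the left to right order
\[
B_0,\ A_0,\ B_1,\ A_1,\ \dots,\ B_{r+1},\ A_{r+1},
\]
where the $A_k$ have the sizes prescribed by $J'$ and the $B_k$ have the sizes prescribed by $J$. Put $A=\bigcup_kA_k$ and $B=\bigcup_kB_k$. Both are $m$-subsets of $H$. The blocks $A_0,\dots,A_r$ lie in the gaps of $B$ indexed by $J=J(B)$. The blocks $B_1,\dots,B_{r+1}$ lie in the gaps of $A$ indexed by $J'=J'(A)$.

Let $X_1,X_2$ be the pieces allocated at the reports $(f_A,g_B)$. By reporting $h_B$, agent 1 would get every site in $A_0,\dots,A_r$. By strategyproofness, the $f_A$-value of $\Omega\setminus X_1$ is at most the total value of the sites in $A_{r+1}$. Each single site in $A_0,\dots,A_r$ is worth more than that total. Hence $X_1$ meets every one of these sites. Symmetrically, using the report $h_A$, we find that $X_2$ meets every site in $B_1,\dots,B_{r+1}$.

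So $X_1$ has points in the $r+1$ blocks $A_0,\dots,A_r$, and these points are separated by points of $X_2$. Thus $X_1$ is not a union of $r$ intervals, a contradiction.
\end{proof}

\section*{Proof of Lemma~\ref{lem:dyadic}}

\begin{proof}
Write $\mu=\mu(v_i)>0$. If $V_i(\Omega)\le\mu$ there is nothing to prove, so assume otherwise.

For a segment $I$ of density $h>0$, let $\ell$ be the integer power of two with $\mu<h\ell\le2\mu$. Let $m_I$ be the number of nodes of length $\ell$ contained in $I$, and let $e_I$ be the number of endpoints of $I$ that are breakpoints. We claim that
\[
\len(I)\le(m_I+e_I)\,\ell.
\]
If $\ell\le1$, the nodes of length $\ell$ partition the cake. Each one that meets $I$ either lies in $I$ or has an endpoint of $I$ in its interior, and the claim follows. If $\ell\ge2$, then $h\le\mu<V_i(\Omega)$. So $I\ne\Omega$, hence $e_I\ge1$, and the claim holds again. Consequently $V_i(I)\le2\mu(m_I+e_I)$.

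The nodes counted by the numbers $m_I$ are pairwise disjoint, and each is worth more than $\mu$. By the definition of $\mu$, we have $\sum_Im_I\le n-1$. Also $\sum_Ie_I\le2b_i$. Summing over the segments gives $V_i(\Omega)\le(2(n-1)+4b_i)\mu$.
\end{proof}

\section*{Proof of Lemma~\ref{lem:exist}}

\begin{proof}
We first find an equilibrium. By splitting $n-1$ times, partition the cake into nodes $P_1,\dots,P_n$. Define $w_{ij}(0)=0$ and
\[
w_{ij}(s)=\max_{x\in P_j}V_i\big(S(x,\,d(P_j)+1/s)\big)\qquad(0<s\le1).
\]
These functions are continuous on $[0,1]$ and positive on $(0,1]$. The sets
\[
C_{ij}=\{z\in\Delta:\ w_{ij}(z_j)\ge w_{ik}(z_k)\text{ for all }k\}
\]
are closed and cover $\Delta$ for each $i$, and $z\in C_{ij}$ implies $z_j>0$. By Fact~\ref{fact:gale}, some $z$ lies in $\bigcap_iC_{i\sigma(i)}$ for a permutation $\sigma$. All coordinates of $z$ are positive. Set $\bar p=d(P_j)+1/z_j$ on $P_j$. This is a price system in which every cell lies inside some $P_j$. Each agent $i$ demands a point of $P_{\sigma(i)}$, so $\bar p$ is an equilibrium.

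Let $E$ be the set of equilibria $p\le\bar p$, and fix an integer $D>\max\bar p$. Members of $E$ are constant on the nodes of depth $D$, so $E$ is a bounded subset of $\mathbb R^{2^D}$. Assignments can be taken from a fixed set containing one point from each node of depth $D$.

We show that $E$ is closed. Let $p^k\in E$ converge to $p$. Passing to a subsequence, assume that all $p^k$ have the same cells and the same assignment. On each such cell $Q$, the limit $p$ is a constant in $[d(Q),d(Q)+1]$. Where it equals $d(Q)+1$, replace $Q$ by its two children. This shows that $p$ is a price system whose cells refine the old ones. The assigned points are thus still in distinct cells, and by continuity they are still demanded. So $p\in E$.

Since $E$ is nonempty and compact, some $p\in E$ minimizes $\int_\Omega p$. This $p$ is a minimal equilibrium.
\end{proof}

\section*{Proof of Lemma~\ref{lem:count}}

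\begin{proof}
Raised nodes have depth less than $\max p$. So we can replace each $P_j$ by a raised node inside it that has no raised child, and it suffices to prove the lemma for these nodes. Now $d(P_j)<p\le d(P_j)+1$ on $P_j$. Either $P_j$ is a cell, or its two children are cells of price $d(P_j)+1$. In both cases $p$ equals a constant $\pi_j$ on $P_j$.

For small $s\ge0$, put
\[
\varphi_{ij}(s)=\max_{x\in P_j}V_i\big(S(x,\pi_j-s)\big).
\]
This is the maximum of two continuous, strictly increasing, piecewise linear functions. Hence there is $c_{ij}>0$ with $\varphi_{ij}(s)=\varphi_{ij}(0)+c_{ij}s$ for all sufficiently small $s\ge0$.

Join agent $i$ to index $j$ if $i$ demands a point of $P_j$, that is, if $\varphi_{ij}(0)=u_i(p)$. For a set $J$ of indices, let $\Gamma(J)$ be its set of neighbours. If the lemma fails, there is an inclusion-minimal nonempty $J$ with $|\Gamma(J)|\le|J|$. We choose numbers $s_j>0$ for $j\in J$ as follows.

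If $\Gamma(J)=\emptyset$, put $s_j=1$. Otherwise $|\Gamma(J)|=|J|$. This is clear if $|J|=1$. If $|J|\ge2$, it holds because every nonempty proper subset $J'$ has $|\Gamma(J')|\ge|J'|+1$. By Hall's theorem, $\Gamma(J)$ can then be perfectly matched with $J$. Apply Fact~\ref{fact:dual} with weights $\log c_{ij}$ and put $s_j=e^{\beta_j}$. We obtain a perfect matching $\sigma:\Gamma(J)\to J$ such that
\begin{equation}\label{eq:slopes}
c_{ij}s_j\le c_{i\sigma(i)}s_{\sigma(i)}\qquad\text{whenever $i$ is joined to }j\in J.
\end{equation}

For small $t>0$, let $p'$ be obtained from $p$ by lowering the price on $P_j$ by $ts_j$, for each $j\in J$. Then $p'$ is a price system. Each $P_j$ with $j\in J$ is one of its cells, and the cells outside $U=\bigcup_{j\in J}P_j$ are unchanged. We find an assignment for $p'$ when $t$ is small enough.

An agent $i\notin\Gamma(J)$ values every offer in $U$ at less than $u_i(p)$, both at $p$ and at $p'$. Her assigned point at $p$ lies outside $U$ and is still demanded, so she keeps it.

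An agent $i\in\Gamma(J)$ has an offer in $P_{\sigma(i)}$ worth $u_i(p)+t\,c_{i\sigma(i)}s_{\sigma(i)}$. By~\eqref{eq:slopes}, no offer is better in a node $P_j$, $j\in J$, to which she is joined. Every other offer is worth at most $u_i(p)$. So she demands a point of $P_{\sigma(i)}$, and we assign it to her.

The assigned points lie in distinct cells of $p'$. Thus $p'$ is an equilibrium with $p'\le p$ and $p'\ne p$, contradicting minimality.
\end{proof}

\section*{Proof of Lemma~\ref{lem:block}}

\begin{proof}
Let $R=\{x:q(x)<p(x)\}$. Suppose that a cell $Q$ of $q$ contains a point $x\in R$. Then $p(x)>d(Q)$, so $Q$ is raised at $p$ and the $p$-cell of $x$ lies inside $Q$. Either $Q$ is also a cell of $p$, or $p\ge d(Q)+1$ throughout $Q$. In both cases $Q\subseteq R$. Hence $R$ is a union of $m\ge0$ cells of $q$, all raised at $p$.

Let $M$ be the set of agents with $V_i(S(y_i,q(y_i)))>u_i(p)$. By assumption $C\subseteq M$. If $y_i\notin R$, then $S(y_i,q(y_i))\subseteq S(y_i,p(y_i))$, and so $i\notin M$. Since the points $y_i$ lie in distinct cells of $q$, it follows that $|M|\le m$.

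Every agent $i$ who demands a point $x\in R$ at $p$ belongs to $M$. For $i\in C$ this is the assumption. For $i\notin C$ we have $v_i'=v_i$, and so
\[
V_i\big(S(y_i,q(y_i))\big)\ \ge\ V_i\big(S(x,q(x))\big)\ >\ V_i\big(S(x,p(x))\big)\ =\ u_i(p).
\]
If $m\ge1$, Lemma~\ref{lem:count} now gives $|M|\ge m+1$, a contradiction. Therefore $m=0$. So $R$ is empty, and so are $M$ and $C$.
\end{proof}

\section*{Proof of Proposition~\ref{prop:defined}}

\begin{proof}
Write $V_i^\eps(X)=V_i(X)+\eps\len(X)$. Each $p^\eps$ exists and is unique by Lemmas~\ref{lem:exist} and~\ref{lem:block}.

We first bound the prices uniformly in $\eps\in(0,1]$. Let $Q$ be raised at $p^\eps$. By Lemma~\ref{lem:count}, some agent $i$ demands a point of $Q$. The corresponding offer lies inside $Q$, so~\eqref{eq:mms} gives
\[
(1+\max v_i)\len(Q)\ \ge\ V_i^\eps(Q)\ \ge\ \mu(v_i+\eps)\ \ge\ \mu(v_i)\ >\ 0.
\]
The lengths of raised nodes are thus bounded below, and their depths are bounded above. Hence there is an integer $D$ with $p^\eps<D$ for all $\eps\in(0,1]$.

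View price systems below $D$ as vectors in $\mathbb R^{2^D}$, and take assignments from a fixed set containing one point from each node of depth $D$. There are finitely many possible partitions into cells and finitely many possible assignments. Each function $V_i^\eps(S(x,\pi))$ is piecewise polynomial in $(\eps,\pi)$, with finitely many pieces for $\pi<D$. So the statement that $p$ is an equilibrium of the perturbed profile, with a given assignment, is a semialgebraic condition on $(\eps,p)$. Being the least equilibrium is then a first-order condition.

By Fact~\ref{fact:semi}, the bounded map $\eps\mapsto p^\eps$ is semialgebraic and has a limit at $0$. Moreover, for each candidate assignment, the set of $\eps$ for which it is an assignment for $p^\eps$ is a finite union of points and intervals. These finitely many sets cover $(0,1]$, so one of them contains all sufficiently small $\eps$. Thus TAA is well defined.

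For the dyadic tree and rational input, Lemma~\ref{lem:dyadic} gives an explicit $D$, and all the formulas above have rational coefficients. Quantifier elimination then computes the assignment and the limit.
\end{proof}

\section*{Proof of Proposition~\ref{prop:taa}}

\begin{proof}
Put $X_i^\eps=S(x_i,p^\eps(x_i))$. For small $\eps$, these pieces are pairwise disjoint and envy-free with respect to the valuations $V_i^\eps$. By~\eqref{eq:mms}, they satisfy $V_i^\eps(X_i^\eps)\ge\mu(v_i+\eps)\ge\mu(v_i)$.

As $\eps\to0$, the length of the symmetric difference of $X_j^\eps$ and $X_j$ tends to zero. Hence $V_i^\eps(X_j^\eps)\to V_i(X_j)$ for all $i,j$. Envy-freeness and the value guarantee pass to the limit. For $i\ne j$, the intersection $X_i\cap X_j$ has length zero. It is a finite union of half-open intervals, so it is empty.

Suppose that a nonempty coalition $C$ changes the profile from $v$ to $v'$ and obtains pieces with $V_i(X_i')>V_i(X_i)$ for all $i\in C$. Let $Y_i^\eps$ be the pieces that approximate $X_i'$ in the run on $v'$. For small $\eps$, we have $V_i^\eps(Y_i^\eps)>V_i^\eps(X_i^\eps)$ for all $i\in C$. This contradicts Lemma~\ref{lem:block}, applied to the positive profiles $v+\eps$ and $v'+\eps$.
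\end{proof}

\section*{Proof of Proposition~\ref{prop:dda-fair}}

\begin{proof}
Consider a moment at which agent $i$ is about to claim a node $Q$. She has already claimed every node worth more than $Q$ to her, and all these claims are beaten. By transitivity, each is beaten by a live claim. So every node worth more than $Q$ contains the node of a live claim. There are at most $n-1$ live claims, and hence there are no $n$ pairwise disjoint nodes all worth more than $Q$. Therefore $V_i(Q)\ge\mu(v_i)$.

Put $K_i=2(n-1)+4b_i$. By Lemma~\ref{lem:dyadic}, agent $i$ only claims nodes worth at least $V_i(\Omega)/K_i$. There are at most $K_i$ such nodes at each depth. Their depth is at most $\log_2(K_i\max v_i/V_i(\Omega))$, which is polynomial in the input size. The parent of such a node is again such a node, so they can be listed from the root downwards and sorted in polynomial time. Each iteration adds a new claim from these lists. Hence DDA terminates in polynomial time.

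The final live claims are incomparable, so their nodes are disjoint. Finally, suppose that a half of $X_j$ were worth more to $i$ than $X_i$. Then $i$ would have claimed that half, beating the final claim of $j$. So each half is worth at most $V_i(X_i)$, and $V_i(X_j)\le2V_i(X_i)$.
\end{proof}

\section*{Proof of Proposition~\ref{prop:dda-sp}}

\begin{proof}
Suppose that every member of a nonempty coalition $C$ gains by a joint misreport. Let $c_i$ and $c_i'$ be the final claims of agent $i$ in the truthful run and in the manipulated run. Let $M$ be the set of agents whose true ranking places the node of $c_i'$ strictly above the node of $c_i$. Then $C\subseteq M$.

For $i\in M$, the claim $c_i'$ is made and eventually beaten in the truthful run. Let $U_i$ consist of $c_i'$ and all claims of the truthful run that beat it. The sets $U_i$ are pairwise disjoint, because the nodes of the claims $c_i'$ are.

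Every claim in $U_i$ belongs to an agent of $M$. Indeed, an agent $j\notin M$ uses the same ranking in both runs, and goes at least as far down it in the manipulated run. So every claim she makes in the truthful run is also made in the manipulated run, where nothing beats $c_i'$.

Each $U_i$ contains a final claim of the truthful run, since every beaten claim is beaten by a live one. The agents of $M$ have $|M|$ final claims in total. It follows that each $U_i$ contains exactly one final claim, and that every $c_j$ with $j\in M$ lies in some $U_i$.

Now consider the last claim made by any agent of $M$ in the truthful run. It is a final claim $c_j$, and it lies in some $U_i$. Since $c_i'\ne c_j$, the claim $c_i'$ was made earlier. So just before $c_j$ was made, $U_i$ contained a live claim, belonging to some $k\in M$. We have $k\ne j$, because $j$ had no live claim at that moment. Agent $k$ makes no further claims, so this claim is $c_k$. Thus $U_i$ contains the two final claims $c_j$ and $c_k$, a contradiction.
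\end{proof}

\section*{Proof of Proposition~\ref{prop:fine}}

\begin{proof}
Let $j\ge1$ be the least index with $\delta_i\ge\tau_j$. Then
\[
\alpha(\delta_i)\le(1-\eta)\,n^{-(j-1)}.
\]
For $j=1$ this is the assumed bound on $\alpha$, and for $j>1$ it follows from $\delta_i<\tau_{j-1}$.

Let $B$ be the union of the grid intervals of stage $j$ on which $v_i$ is not constant. A segment $I$ meets at most two of them, so $V_i(I\cap B)\le(2\gamma_j/\delta_i)V_i(I)$. Summing over the segments gives
\[
V_i(B)\le\eta\,n^{-(j-1)}V_i(\Omega).
\]

Some piece $P$ of stage $j-1$ has $V_i(P)\ge n^{-(j-1)}V_i(\Omega)$. Each of the $n$ pieces into which $P$ is divided carries exactly $1/n$ of the value of $P\setminus B$. These $n$ disjoint nodes are therefore each worth at least
\[
\frac{V_i(P)-V_i(B)}{n}\ \ge\ \frac{(1-\eta)\,n^{-(j-1)}}{n}\,V_i(\Omega)\ \ge\ \frac{\alpha(\delta_i)}{n}\,V_i(\Omega).\qedhere
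\]
\end{proof}

\end{document}
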